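\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\below}{\sqsubseteq}
\newcommand{\nbelow}{\not\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\upup}{\mathord{\rotatebox[origin=c]{90}{$\twoheadrightarrow$}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rea}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Disc}{\mathbb D}

\title{Sharp Bases, Exponentials and Smyth's Conjecture\\ on Effectively Given Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
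We study effectively given continuous dcpos whose basis elements are sharp in
the sense of de~Jong. Our main result is that if a pointed dcpo $D$ and its
function space $D^D$ are given in this way, with computable evaluation and
effective currying, then $D$ is an effective FS-domain. In the algebraic case
this proves a conjecture made by Smyth in 1983: the effectively bifinite domains
form the largest class of effectively algebraic domains closed under effective
exponentials. Previously this was known only when a test for complete sets of
upper bounds is supplied in advance. We show that the conjecture fails without
sharpness, that it fails without effective currying, and that its constructive
counterpart implies the limited principle of omniscience. Finally, the converse
of the main result is false in the continuous case: effective FS-domains are not
closed under exponentials.
\end{abstract}

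\section{Introduction}\label{sec:introduction}

To compute with a continuous directed complete poset (dcpo), or to reason about
it constructively, one imposes decidability conditions on a basis. To interpret
higher types, one needs these conditions to be inherited by function spaces.
\citet{deJong2023} showed that such conditions make the basis elements
\emph{sharp}, and that they are inherited by exponentials of bounded complete
algebraic dcpos. We ask how far a theory of this kind can be extended.

If computability is ignored, then the answer is well known. \citet{Smyth1983}
proved that a pointed $\omega$-algebraic dcpo $D$ for which $D^D$ is
$\omega$-algebraic must be bifinite, i.e.\ strongly algebraic, or SFP in the
sense of \citet{Plotkin1976}. For continuous dcpos the corresponding role is
played by the FS-domains \citep{Jung1990}. Smyth also conjectured an effective
version of his theorem \citep[see][]{Spreen2005}:
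\begin{quote}
if $D$ and $D^D$ are effectively algebraic, then $D$ is effectively strongly
algebraic.
\end{quote}
The difficulty is that a decidable order only lets us enumerate upper bounds.
Even if we know that finitely many upper bounds of a pair account for all the
others, the order never tells us when we have seen enough of them.

We extract this information from the function space
(Section~\ref{sec:roofs}). The idea is to approximate a function that copies the
pair under investigation onto a second pair. The approximation inspects finitely
many upper bounds of the first pair. Either these are enough, or an upper bound
that was missed reveals a join of the second pair. Sharpness allows us to
recognize a missed upper bound. The argument works for continuous dcpos. It
yields an effective form of compactness for the Lawson topology
(Section~\ref{sec:Lawson}) and then an effective FS-structure
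(Section~\ref{sec:FS}). Smyth's conjecture follows
(Section~\ref{sec:Smyth}).

\begin{warning}\label{warning}
Smyth did not fix the meaning of the terms in his conjecture. By effectively
algebraic we mean that the order on compact elements is decidable. We require
$D^D$ to be given \emph{as an exponential}: evaluation is computable and
currying is effective on programs. Section~\ref{sec:examples} shows that the
conjecture is false if the order is only semidecidable, and also if the
condition on currying is omitted.
\end{warning}

\subsection{Foundations}
We work in classical mathematics with ordinary computability theory, except in
Section~\ref{sec:taboo}, which is constructive. We write $W_e$ for the $e$th
computably enumerable (c.e.) set.

\subsection{Contributions}
Theorem~\ref{thm:FS} says that a sharply presented domain with a sharply
presented effective exponential is an effective FS-domain.
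Theorem~\ref{thm:Smyth} is Smyth's conjecture together with its converse.
Theorem~\ref{thm:discs} shows that the cartesian closure of FS-domains has no
effective counterpart, even if both the order and the way-below relation are
decidable. Theorems~\ref{thm:nonsharp} and~\ref{thm:nocurry} refute the two
other readings of the conjecture in Warning~\ref{warning}, and
Theorem~\ref{thm:taboo} shows that no proof of it can be uniform in the
presentations. A variant of our argument also gives a purely order-theoretic
result (Theorem~\ref{thm:classical}): a single function space suffices in Jung's
classification.

\subsection{Related work}
Effectively given continuous domains go back to \citet{Smyth1977}. The closest
earlier work is that of \citet{Spreen2005}. He proved the conclusion of Smyth's
conjecture assuming that $D^D$ is $\omega$-algebraic and that $D$ has a
\emph{completeness test}, which decides whether one finite set of compact
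elements is a complete set of upper bounds of another. Theorem~\ref{thm:roofs}
derives such a test from the effectivity of $D^D$. That effective SFP objects
are closed under exponentials is known \citep{Kanda1979,Spreen2005}; we include
a short proof to match our definitions.

Sharp elements are due to \citet{deJong2023}, who suggested that his results
might bear on effective domain theory. They correspond to the located points of
\citet{Spitters2010} and \citet{Kawai2017}, and for Scott domains they are the
points of the patch locale \citep{Tosun2026}.

The functions defined by cases in Section~\ref{sec:roofs} and the retractions
onto principal ideals in Section~\ref{sec:FS} are tools from the classical
proofs \citep{Smyth1983,Jung1989,Jung1990}. Lemma~\ref{lem:modulus} is an
instance of the continuity argument of \citet{KLS1959}; see also
\citet{Spreen1998}. Theorem~\ref{thm:discs} depends on the recent theorem of
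\citet{ChenKouLyu2026} that the domain of discs is not a retract of a bifinite
domain. \citet{ShenEtAl2026} used that theorem to obtain a function space that
is not continuous. In our example the function space is an FS-domain, and it is
computability that fails.

\section{Preliminaries}\label{sec:preliminaries}

We refer to \citet{AbramskyJung1994} and \citet{GierzEtAl2003} for domain
theory. A \emph{domain} is a pointed continuous dcpo and a \emph{map} is a Scott
continuous function. The dcpo of maps from $D$ to $E$ is $E^D$. We write
$\upup x=\{y\mid x\ll y\}$ and $\up M=\bigcup_{m\in M}\up m$. We use
interpolation freely: if finitely many elements are way below $y$, then they are
all way below a single basis element $b\ll y$.

If $B$ is a basis of $D$, then the sets $\upup m\setminus\up N$, with $m\in B$
and $N\subseteq B$ finite, form a basis for the Lawson topology. We call them
\emph{basic Lawson opens}.

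\begin{definition}[FS-domain, RB-domain]
A finite set $M$ \emph{separates} a map $f\colon D\to D$ if for every $x\in D$
there is $m\in M$ with $f(x)\below m\below x$. A domain is an \emph{FS-domain}
if its identity is a directed supremum of maps that have finite separating sets,
and an \emph{RB-domain} if its identity is a directed supremum of maps with
finite image.
\end{definition}

\subsection{Sharp presentations}

\begin{definition}[Presentation]
A \emph{presentation} of a domain is an enumeration of a basis $B$, possibly
with repetitions, for which $\ll$ is c.e. It is \emph{sharp} if $\nbelow$ is
c.e.\ as well. An \emph{effectively algebraic} domain is a domain with a sharp
presentation by compact elements, i.e.\ with an enumerated basis of compact
elements on which $\below$ is decidable.
\end{definition}

Algorithms receive basis elements as indices, and finite sets as lists of
indices. The next lemma says that a presentation is sharp exactly when its
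elements are, uniformly, sharp in the sense of \citet{deJong2023}. It also shows
that the effective forms of both of his decidability conditions
$(\delta_\below)$ and $(\delta_\ll)$ are special cases.

\begin{lemma}
A presentation is sharp if and only if there is an algorithm which, given
$x,a,b\in B$ with $a\ll b$, selects a true statement among $a\ll x$ and
$b\nbelow x$. In particular, it is sharp if $\below$ or $\ll$ is decidable
on~$B$.
\end{lemma}
\begin{proof}
At least one of the two statements holds, and in a sharp presentation we can
search for both. Conversely, given the algorithm, we have $y\nbelow x$ if and
only if there are $a\ll b\ll y$ in $B$ for which it selects $b\nbelow x$. For
the last claim, decide $b\below x$ or $a\ll x$, respectively.
\end{proof}

\subsection{Effective exponentials}

Let $D$ and $E$ be presented domains with bases $B_D$ and $B_E$. The
\emph{graph} of a map $f\colon D\to E$ is
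$G(f)=\{(x,c)\in B_D\times B_E\mid c\ll f(x)\}$, and $f$ is \emph{computable} if
its graph is c.e. A \emph{test} is a finite subset $\sigma$ of $B_D\times B_E$,
and $f$ \emph{passes} $\sigma$ if $\sigma\subseteq G(f)$. The maps that pass a
given test form a Scott open subset of $E^D$.

\begin{definition}[Effective exponential]\label{def:exponential}
Suppose that $E^D$ is a domain. A presentation $(h_n)_{n\in\mathbb N}$ of $E^D$
is an \emph{effective exponential} if
\begin{itemize}
\item[(E1)] the graph $G(h_n)$ is c.e.\ uniformly in $n$, and
\item[(E2)] there is a c.e.\ relation $R$ such that, whenever $W_e$ is the graph
of a map $f$, we have $R(e,n)$ if and only if $h_n\ll f$.
\end{itemize}
\end{definition}

Condition (E1) says that evaluation is computable. Condition (E2) says that a
program for a map can be turned into a program for the corresponding element of
$E^D$. This is effective currying for maps $1\times D\to E$, from which the case
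of maps $X\times D\to E$ follows.

Although (E2) only mentions computable maps, in a sharp presentation it has
consequences for all maps.

\begin{lemma}\label{lem:modulus}
If $(h_n)$ is a sharp effective exponential, then there is a c.e.\ set $\Gamma$
of pairs $(\sigma,n)$, with $\sigma$ a test, such that for every map
$f\colon D\to E$:
\begin{enumerate}
\item if $(\sigma,n)\in\Gamma$ and $f$ passes $\sigma$, then $h_n\below f$;
\item if $h_n\ll f$, then $f$ passes some $\sigma$ with $(\sigma,n)\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $h_n\ll h_m$, the recursion theorem provides, uniformly in $n$ and $m$, an
index $e$ for the following enumeration. Enumerate $G(h_m)$ until $R(e,n)$ is
confirmed, and let $\sigma$ be the part enumerated by then. Next search for $l$
such that $h_l$ passes $\sigma$ and $h_n\nbelow h_l$. If one is found, then
enumerate $G(h_l)$.

If $R(e,n)$ were never confirmed, then $W_e=G(h_m)$, contradicting (E2). If an
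$l$ were found, then $W_e=G(h_l)$, so that $h_n\ll h_l$ by (E2), which is again a
contradiction. Thus $\sigma$ is defined, and every $h_l$ that passes $\sigma$ is
above $h_n$. Let $\Gamma$ consist of the pairs $(\sigma,n)$ obtained in this
way.

(1): If $f$ passes $\sigma$, then so does some $h_l\ll f$, and
$h_n\below h_l\below f$.
(2): Interpolate $h_n\ll h_m\ll f$. The resulting test is contained in
$G(h_m)\subseteq G(f)$.
\end{proof}

\begin{definition}[Effective FS-domain]
A presented domain is an \emph{effective FS-domain} if there are a uniformly
computable increasing sequence of maps $f_i$ with supremum $\id$ and a
computable sequence of finite sets $M_i\subseteq B$ such that $M_i$
separates~$f_i$.
\end{definition}

\section{Computing upper bounds}\label{sec:roofs}

Throughout this section $D$ is a sharply presented domain with basis $B$, the
sequence $(h_n)$ is a sharp effective exponential presenting $D^D$, and $\Gamma$
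is as in Lemma~\ref{lem:modulus}.

\begin{definition}[Fork, roof and target]
A \emph{fork} is a tuple $(a,a',b,b')$ of basis elements with $a\ll a'$ and
$b\ll b'$. A \emph{roof} for it is a finite set $M\subseteq B$ with
\[
\upup a'\cap\upup b'\;\subseteq\;\up M\;\subseteq\;\up a\cap\up b.
\]
We say that $D$ has \emph{computable roofs} if some algorithm produces a roof
for every fork. A \emph{target} is a tuple $(p,p',q,q',r)$ consisting of a fork
and an element $r\in B$ with $p',q'\ll r$.
\end{definition}

For compact $a$ and $b$, a roof for $(a,a,b,b)$ is just a finite complete set of
upper bounds of $\{a,b\}$. The following lemma copies a fork onto a target.

\begin{lemma}\label{lem:copy}
Let $\alpha=(a,a',b,b')$ be a fork, let $\pi=(p,p',q,q',r)$ be a target, and put
$O=\upup a\cap\upup b$. From $\alpha$ and $\pi$ we can compute a number $n$ and
a finite set $M=M(\alpha,\pi)\subseteq B\cap O$ with the following property. If
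$\varphi\colon O\to\up p'\cap\up q'$ is any map that equals $r$ on $M$, then
\[
p,q\ll h_n(w)\below\varphi(w)\qquad\text{for all }w\in\up a'\cap\up b'.
\]
\end{lemma}
\begin{proof}
For a map $\varphi\colon O\to\up p'\cap\up q'$, define
\[
[\varphi](x)=\begin{cases}
\varphi(x)&\text{if }x\in O;\\
p'&\text{if }x\in\upup a\setminus\upup b;\\
q'&\text{if }x\in\upup b\setminus\upup a;\\
\bot&\text{otherwise.}
\end{cases}
\]
This function is monotone. It is continuous because a cofinal part of any
directed set falls under the same case as its supremum.

Let $H$ be the map obtained from the constant $\varphi=r$. Then $c\ll H(x)$ if
and only if one of the following holds:
\[
\text{(i) } c\ll\bot;\quad
\text{(ii) } a\ll x,\ c\ll p';\quad
\text{(iii) } b\ll x,\ c\ll q';\quad
\text{(iv) } a,b\ll x,\ c\ll r.
\]
So $H$ is computable uniformly in $\alpha$ and $\pi$. It passes the test
$\{(a',p),(b',q)\}$, and hence so does some $h_n\ll H$. By
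Lemma~\ref{lem:modulus}(2), a search will therefore find $(\sigma,n)\in\Gamma$
such that $H$ passes $\sigma$, $p\ll h_n(a')$ and $q\ll h_n(b')$. For each
$(x,c)\in\sigma$, find one of (i)--(iv) that holds, and put $x$ in $M$ if the
one found is (iv).

If $\varphi$ equals $r$ on $M$, then the same clauses show that $[\varphi]$
passes $\sigma$. Hence $h_n\below[\varphi]$ by Lemma~\ref{lem:modulus}(1). The
claim follows because $\up a'\cap\up b'\subseteq O$.
\end{proof}

\begin{definition}[Local join operator]
A \emph{local join operator} assigns to each target $\pi=(p,p',q,q',r)$ an
element $z(\pi)\in B$ such that $p,q\ll z(\pi)$, and such that $z(\pi)\below u$
for every $u\in D$ with $p',q'\below u\below r$.
\end{definition}

\begin{lemma}\label{lem:dichotomy}
The domain $D$ has computable roofs or a computable local join operator.
\end{lemma}
\begin{proof}
If there is a target $\pi$ such that $M(\alpha,\pi)$ is a roof for $\alpha$ for
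every fork $\alpha$, then we fix this $\pi$ and we are done.

Suppose there is none, and let $\pi=(p,p',q,q',r)$ be given. Then there are a
fork $\alpha=(a,a',b,b')$ and an element $w\in\upup a'\cap\upup b'$ outside
$\up M(\alpha,\pi)$. By lowering $w$ we may take $w\in B$. The presentation is
sharp, so we can find such $\alpha$ and $w$ by searching. Let $n$ be the number
given by Lemma~\ref{lem:copy}. For $u$ with $p',q'\below u\below r$, put
$\varphi(x)=u$ if $x\below w$ and $\varphi(x)=r$ otherwise. This is a map which
equals $r$ on $M(\alpha,\pi)$, so $p,q\ll h_n(w)\below u$. We may thus take for
$z(\pi)$ the first $z\in B$ found to satisfy $p,q\ll z\ll h_n(w)$.
\end{proof}

\begin{lemma}\label{lem:joins}
Suppose that $D$ has a local join operator, let $p,q\in B$, and put
$O=\upup p\cap\upup q$. There is a function $j\colon O\to D$ such that
$p,q\below j(x)\below x$, and such that $j(x)=j(y)$ whenever $x\below y$.
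\end{lemma}
\begin{proof}
Choose sequences $p_0\ll p_1\ll\cdots$ and $q_0\ll q_1\ll\cdots$ in $B$ with
suprema $p$ and $q$. For $r\in B\cap O$, put
$z_i=z(p_i,p_{i+1},q_i,q_{i+1},r)$. Then $p_{i+1},q_{i+1}\below z_{i+1}\below r$,
so $z_i\below z_{i+1}$. The supremum $j_r$ of this sequence is above $p$ and
$q$, and it is below every $u$ with $p,q\below u\below r$. So it is the least
upper bound of $p$ and $q$ in $\down r$.

If $r\below r'$ in $B\cap O$, then $j_{r'}\below j_r\below r$, and hence
$j_{r'}=j_r$. For $x\in O$ the set $\{r\in B\cap O\mid r\ll x\}$ is directed, so
$j_r$ has a single value on it. This value is $j(x)$.
\end{proof}

\begin{theorem}\label{thm:roofs}
The domain $D$ has computable roofs.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dichotomy} we may assume that there is a computable local join
operator $z$. Given a fork $(a,a',b,b')$, find $a\ll a_1\ll a_2\ll a'$ and
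$b\ll b_1\ll b_2\ll b'$ in $B$, and put $O=\upup a_2\cap\upup b_2$.

We first show how to find either an element $r\in B\cap O$ or a proof that
$\emptyset$ is a roof. If no fork $(p,p',q,q')$ has
$\upup p\cap\upup q=\emptyset$, then $O$ is nonempty and we search for $r$.
Otherwise fix one such fork in advance. Search in parallel for $r\in B\cap O$
and for $l$ with $p\ll h_l(a')$ and $q\ll h_l(b')$. If $O$ is empty, then the
function that is $p'$ on $\upup a_2$, is $q'$ on $\upup b_2$, and is $\bot$
elsewhere is a map passing $\{(a',p),(b',q)\}$, so such an $l$ exists. Hence the
search terminates. If it finds $l$, then $h_l$ sends $\up a'\cap\up b'$ into the
empty set $\upup p\cap\upup q$, and we output $\emptyset$.

Now suppose that we have found $r\in B\cap O$. Apply Lemma~\ref{lem:copy} to the
fork $(a_2,a',b_2,b')$ and the target $(a_1,a_2,b_1,b_2,r)$ to obtain $n$ and
$M\subseteq B\cap O$. For $m\in M\cup\{r\}$, put $z_m=z(a,a_1,b,b_1,m)$. We
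claim that these elements form a roof. They are all above $a$ and $b$, so let
$w\in\upup a'\cap\upup b'$. Take $j\colon O\to D$ from Lemma~\ref{lem:joins},
applied to $a_2$ and $b_2$.

If $j(w)=j(m)$ for some $m\in M$, then $a_1,b_1\below j(m)\below m$ gives
$z_m\below j(m)\below w$.

Otherwise, define $\varphi$ on $O$ by $\varphi(x)=r$ if $j(x)\in j(M)$ and
$\varphi(x)=x$ if not. Comparable elements of $O$ fall under the same case, so
$\varphi$ is continuous. Its values are above $a_2$ and $b_2$, and it equals $r$
on $M$. Lemma~\ref{lem:copy} gives $a_1,b_1\ll h_n(w)\below\varphi(w)=w$. The
same lemma, applied to the constant map $r$, gives $h_n(w)\below r$. Hence
$z_r\below h_n(w)\below w$, as desired.
\end{proof}

Neither $j$ nor $\varphi$ has to be computable, as they are only used to verify
the output.

\section{The Lawson topology}\label{sec:Lawson}

In this section $D$ is any presented domain with computable roofs.

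\begin{lemma}\label{lem:tuples}
Given $a_i\ll a_i'$ in $B$ for $1\le i\le k$, we can compute a finite set
$M\subseteq B$ with
$\bigcap_i\up a_i'\subseteq\up M\subseteq\bigcap_i\upup a_i$.
\end{lemma}
\begin{proof}
For $k=2$, interpolate $a_i\ll c_i\ll c_i'\ll a_i'$ and take a roof for
$(c_1,c_1',c_2,c_2')$. In general we use induction, starting with $M=\{\bot\}$
for $k=0$. Suppose that $M$ works for the first $k$ pairs. For each $m\in M$,
find $m^-\in B$ with $a_1,\dots,a_k\ll m^-\ll m$, and apply the binary case to
$m^-\ll m$ and $a_{k+1}\ll a'_{k+1}$. The union of the resulting sets works for
$k+1$ pairs.
\end{proof}

The first assertion below is a standard criterion for Lawson compactness. We
need its effective refinement.

\begin{proposition}\label{prop:compact}
The Lawson topology of $D$ is compact. Moreover, the set of finite lists of
basic Lawson opens that cover $D$ is c.e.
\end{proposition}
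\begin{proof}
Let $\mathcal U$ be an ultrafilter on $D$, and let $I$ be the set of $a\in B$
such that $\up a'\in\mathcal U$ for some $a'\in B$ with $a\ll a'$. It contains
$\bot$. If $a,b\in I$, then Lemma~\ref{lem:tuples} yields $m\in B$ with
$a,b\ll m$ and $\up m\in\mathcal U$, and an interpolant is an upper bound of $a$
and $b$ in $I$. So $I$ is directed; let $x$ be its supremum. If $d\ll x$, then
$d$ is below a member of $I$, so $\upup d\in\mathcal U$. If $e\in B$ and
$\up e\in\mathcal U$, then every basis element way below $e$ is in $I$, so
$e\below x$. Thus $\mathcal U$ converges to $x$ in the Lawson topology.

By distributivity, the statement that finitely many basic Lawson opens cover $D$
is a computable finite conjunction of inclusions of the form
\[
\up e_1\cap\dots\cap\up e_k\subseteq V,\qquad
V=\upup d_1\cup\dots\cup\upup d_l,
\]
with $k,l\ge0$. We claim that such an inclusion holds if and only if there are
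$a_i\ll e_i$ in $B$ for which the set $M$ computed by Lemma~\ref{lem:tuples} is
contained in $V$. This condition is c.e., and it is clearly sufficient.
Conversely, if the inclusion holds, then the sets $\bigcap_i\up a_i\setminus V$
form a filtered family of Lawson closed sets with empty intersection. By
compactness one of them is empty, and then $M\subseteq V$.
\end{proof}

\section{Finite separation}\label{sec:FS}

For an element $x$ of a domain $D$, define the map $r_x\colon D\to D$ by
$r_x(w)=w$ if $w\below x$ and $r_x(w)=x$ otherwise. We also need to modify the
identity on a Scott closed set $C$. If $k\colon D\to D$ is a map with
$k(w)\below w$ for all $w\in C$, then
\[
k_C(w)=\begin{cases}k(w)&\text{if }w\in C;\\ w&\text{otherwise}\end{cases}
\]
defines a map below the identity. It is monotone by the assumption on $k$, and
it is continuous because $C$ is Scott closed.

\begin{theorem}\label{thm:FS}
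Let $D$ be a sharply presented domain. If $D^D$ has a sharp presentation that is
an effective exponential, then $D$ is an effective FS-domain.
\end{theorem}
\begin{proof}
By (E2) we can enumerate the $h_n\ll\id$, and so compute an increasing sequence
of them with supremum $\id$. It therefore suffices to compute a separating set
for a given $f=h_n\ll\id$. Find $(\sigma,n)\in\Gamma$ such that $\id$ passes
$\sigma$, i.e.\ such that $d\ll e$ for all $(e,d)\in\sigma$.

A \emph{certificate} consists of a pair $(\tau,l)\in\Gamma$, an element $m\in B$
and a finite set $N\subseteq B$ such that
\begin{itemize}
\item[(a)] $d\ll m$ for every $(e,d)\in\tau$;
\item[(b)] for every $(e,d)\in\tau$, either $e$ is listed in $N$ or $d\ll e$;
\item[(c)] for every $(e,d)\in\sigma$, either $e$ is listed in $N$ or
$d\ll h_l(e)$.
\end{itemize}
The set of certificates is c.e. To each we associate the basic Lawson open
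$\upup m\setminus\up N$.

We claim that $f(y)\below m\below y$ for every $y\in\upup m\setminus\up N$. Put
$k=h_l$. By (a), the constant map $m$ passes $\tau$, so $k(y)\below m$. The map
$r_y$ also passes $\tau$. Indeed, let $(e,d)\in\tau$. If $e\below y$, then
$e\notin N$, so $d\ll e=r_y(e)$ by (b); otherwise $d\ll m\below y=r_y(e)$. Hence
$k\below r_y$, so that $k(w)\below w$ on $C=\down y$, and the map $k_C$ is
defined. It passes $\sigma$: for $(e,d)\in\sigma$ we use (c) if $e\below y$, and
$d\ll e$ otherwise. Therefore $f\below k_C$, and $f(y)\below k(y)\below m$.

Next we claim that the opens associated to certificates cover $D$. Let $x\in D$.
The map $r_x$ passes the test $\{(e,d)\in\sigma\mid e\below x\}$, and hence so
does some $h_l\ll r_x$. Choose $(\tau,l)\in\Gamma$ such that $r_x$ passes
$\tau$. For $(e,d)\in\tau$ we have $d\ll r_x(e)\below x$, so there is $m\ll x$
in $B$ satisfying (a). Let $N$ list those first components $e$ of pairs in
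$\sigma\cup\tau$ for which $e\nbelow x$. Then (b) and (c) hold, and
$x\in\upup m\setminus\up N$.

By Theorem~\ref{thm:roofs} and Proposition~\ref{prop:compact}, a search finds
finitely many certificates whose opens cover $D$. Their elements $m$ form a set
that separates $f$.
\end{proof}

\subsection{A classical variant}

\citet{Jung1990} obtains finite separation from continuity and Lawson
compactness of both $D$ and $D^D$, and applies this in a cartesian closed
category, where iterated function spaces are available. Replacing tests by
directed families in the proof above shows that the first function space is
enough. We have not seen this form in the literature. It needs no countability
assumption and is not used below.

\begin{theorem}\label{thm:classical}
If $D$ is a Lawson compact domain and $D^D$ is continuous, then $D$ is an
FS-domain. Hence every domain $D$ with $D^D$ continuous is an FS-domain or an
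L-domain, the latter meaning that its principal ideals are complete lattices.
\end{theorem}
\begin{proof}
The second claim follows from the first and Jung's dichotomy: a domain $D$ with
$D^D$ continuous is Lawson compact or an L-domain
\citep[Section~4.3]{AbramskyJung1994}.

For $z\in D$, let $\mathcal N(z)$ be the set of finite $N\subseteq D$ with
$z\notin\up N$. Put $C_N=D\setminus\bigcup_{e\in N}\upup e$. The sets $C_N$ with
$N\in\mathcal N(z)$ form a filtered family of Scott closed sets with
intersection $\down z$.

Fix $x\in D$. Call a pair $(k,N)$ \emph{admissible} if $k\ll r_x$,
$N\in\mathcal N(x)$ and $k(w)\below w$ on $C_N$. We show that every $k\ll r_x$
belongs to an admissible pair. Let $z\below x$. For $m\ll z$ and
$N\in\mathcal N(z)$, consider the map that is $m$ on $C_N$ and $x$ elsewhere.
These maps form a directed family with supremum above $r_x$, so one of them is
above $k$. Then $k(w)\below m\below w$ on the Lawson neighbourhood
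$\upup m\setminus\up N$ of $z$. Thus $k(w)\below w$ holds on a Lawson open set
containing $\down x$. By compactness, this set contains $C_N$ for some
$N\in\mathcal N(x)$.

For admissible pairs, the map $k_{C_N}$ increases with $k$ and with $N$, and
enlarging $N$ within $\mathcal N(x)$ preserves admissibility. So these maps form
a directed family. Its supremum is $\id$, because on $\down x$ it agrees with
$r_x$, and every other point lies outside some $C_N$.

Now let $f\ll\id$. Then $f\below k_{C_N}$ for some admissible pair. Since
$k\ll r_x$ and $r_x$ is below the constant map $x$, the map $k$ is below a
constant $m\ll x$. Hence $f(y)\below m\below y$ on the Lawson neighbourhood
$\upup m\setminus\up N$ of $x$. As $x$ varies, finitely many of these
neighbourhoods cover $D$, so $f$ has a finite separating set.
\end{proof}

\section{Smyth's conjecture}\label{sec:Smyth}

\begin{definition}[Effectively bifinite]
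A finite set $N$ of compact elements is \emph{normal} if $N\cap\down x$ has a
greatest element $p_N(x)$ for every $x$. An effectively algebraic domain is
\emph{effectively bifinite} if from every finite set of compact elements one can
compute a normal set containing it.
\end{definition}

A normal set containing $A$ contains the minimal upper bounds of $A$, and every
upper bound of $A$ is above one of these. So in an effectively bifinite domain
we can compute minimal upper bounds, decide completeness of sets of upper
bounds, and compute the finite closure of $A$ under minimal upper bounds. These
are Plotkin's conditions for strong algebraicity in effective form.

\begin{proposition}[cf.\ \citealp{Kanda1979,Spreen2005}]\label{prop:closure}
If $D$ and $E$ are effectively bifinite, then so is $D\times E$, and $E^D$ has
an effectively bifinite presentation that is an effective exponential.
\end{proposition}
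\begin{proof}
Products of normal sets are normal, which gives the first claim. Compute
increasing sequences of normal sets $N_i$ and $N_i'$ that exhaust the compact
elements of $D$ and of $E$. Let $F_i$ be the finite set of maps
$\varphi\circ p_{N_i}$ with $\varphi\colon N_i\to N_i'$ monotone. For every map
$g$ we have
\[
\varphi\circ p_{N_i}\below g\iff\varphi(a)\below g(a)\text{ for all }a\in N_i.
\]
So the members of $F_i$ are compact, the order between them is decidable, and
(E1) and (E2) hold. The sets $F_i$ increase, and $p_{N_i'}\circ g\circ p_{N_i}$
is the greatest member of $F_i$ below $g$. These maps have supremum $g$, so
$\bigcup_iF_i$ is a basis, and each $F_i$ is normal.
\end{proof}

\begin{theorem}\label{thm:Smyth}
For an effectively algebraic domain $D$, the following are equivalent:
\begin{enumerate}
\item $D^D$ has an effectively algebraic presentation that is an effective
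exponential;
\item $D^D$ has a sharp presentation that is an effective exponential;
\item $D$ is effectively bifinite.
\end{enumerate}
Hence the effectively bifinite domains form the largest class of effectively
algebraic domains that is closed under effective exponentials.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition~\ref{prop:closure}.
Assume (2). By Theorem~\ref{thm:roofs}, for $a,b\in B$ we can compute a finite
set $M_{a,b}$ with $\up M_{a,b}=\up a\cap\up b$. A finite set $N\subseteq B$ is
normal if and only if $\bot\in N$ and, for all $a,b\in N$ and $m\in M_{a,b}$,
there is $c\in N$ with $a,b\below c\below m$. This is decidable. So it suffices
to show that every finite $A\subseteq B$ has a normal superset, as we can then
search for one.

By Theorem~\ref{thm:FS} and compactness of the members of $A$, there is a map
$f$ that fixes $A$ pointwise and is separated by a finite set $M\subseteq B$.
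The set $N$ of fixed points of $f$ contains $A$ and is contained in $M$. Given
$x\in D$, choose $m_k\in M$ with $f^{k+1}(x)\below m_k\below f^k(x)$. The
sequence $(m_k)$ decreases in a finite set, so it is eventually constant, and
hence so is $(f^k(x))$. The eventual value is the greatest fixed point of $f$
below $x$. Thus $N$ is normal.
\end{proof}

\section{Examples}\label{sec:examples}

Our first example shows that Theorem~\ref{thm:FS}, unlike its algebraic case,
has no converse. The next two concern the hypotheses in Warning~\ref{warning}.
The last explains the non-uniform case distinctions in
Section~\ref{sec:roofs}.

\subsection{Domains of discs}

For a closed set $Y\subseteq\Rea^2$, let $\Disc(Y)$ consist of a least element
$\bot$ and the closed discs $(x,r)$ with centre $x\in Y$ and radius $r\ge0$,
ordered by reverse inclusion. Thus $(x,r)\below(y,s)$ means $|x-y|\le r-s$. This
is a domain in which $(x,r)\ll(y,s)$ means $|x-y|<r-s$, and directed suprema of
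discs are limits of centres and radii \citep{EdalatHeckmann1998}. We use the
theorem of \citet{ChenKouLyu2026} that $\Disc(\Rea^2)$ is not an RB-domain.

Define $f_i(x,r)=(x,r+2^{-i})$ on the Scott open set of discs with $|x|+r<i$,
and let $f_i$ be $\bot$ elsewhere. These maps increase to the identity, and they
satisfy $f_i(d)\ll d$ and $f_i\below f_{i+1}\circ f_{i+1}$.

\begin{lemma}\label{lem:grid}
There is a number $j$ such that, for every $s\in\mathbb N$, no map
$g\colon\Disc(\Rea^2)\to\Disc(2^{-s}\Int^2)$ satisfies $f_j\below g$.
\end{lemma}
\begin{proof}
Suppose that $j\ge2$ and that $g$ is such a map. We construct a map $p$ on
$\Disc(\Rea^2)$ with finite image and $f_{j-2}\below p\below\id$. Put
$\varepsilon=2^{-j}$, $\gamma=2^{-s}$ and $\theta=\varepsilon/(j+3)$.

Let $|x|+r<j$ and write $g(x,r)=(c,t)$. Then $(x,r+\varepsilon)\below(c,t)$, so
$|c|+t\le j+1$. For every point $y$ of the disc $(x,r)$, the disc $g(y,0)$ lies
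in both $(c,t)$ and $(y,\varepsilon)$, so $|y-c|\le t+\varepsilon$. Hence
$(c,t+\varepsilon)\below(x,r)$.

Let $\lambda(t)$ be the least integer multiple of $\theta\gamma$ strictly
greater than $(1+\theta)(t+\varepsilon)$. For $t\le j+1$ we have
$t+\varepsilon\le\lambda(t)\le t+2\varepsilon$. The function
$(c,t)\mapsto(c,\lambda(t))$ is monotone on discs with centres in
$\gamma\Int^2$. This is clear for equal centres. If $(c,t)\below(c',t')$ with
$c\ne c'$, then $t-t'\ge\gamma$, and so
\[
\lambda(t)-\lambda(t')\ge(1+\theta)(t-t')-\theta\gamma\ge t-t'.
\]
It is continuous, because $\lambda$ is right continuous and the centres in a
directed set are eventually constant. Now put $p(x,r)=(c,\lambda(t))$ if
$|x|+r<j$ and $g(x,r)=(c,t)$, and let $p$ be $\bot$ elsewhere. This map has
finite image, and $(x,r+3\varepsilon)\below p(x,r)\below(x,r)$ when $|x|+r<j$,
as required.

If the lemma were false, then for every $i$ we would have a map $p_i$ with
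finite image and $f_i\below p_i\below\id$. The maps $q_i=f_i\circ p_i$ have
finite image and satisfy $q_i\below f_i\below f_{i+1}\circ f_{i+1}\below
q_{i+1}$. So they increase to the identity, and $\Disc(\Rea^2)$ would be an
RB-domain.
\end{proof}

\begin{theorem}\label{thm:discs}
There is an effective FS-domain $D$, with $\below$ and $\ll$ decidable on its
basis, such that no presentation of $D^D$ satisfies \textup{(E1)}. In
particular, effective FS-domains are not closed under effective exponentials.
\end{theorem}
\begin{proof}
Let $Y_e=2^{-s}\Int^2$ if the $e$th Turing machine halts after exactly $s$
steps, and let $Y_e=\Rea^2$ if it never halts. Let $D$ be the sum of the domains
$\Disc(Y_e)$ with their least elements identified. The basis consists of $\bot$
and, in summand $e$, the discs with positive rational radius and centre in
$2^{-t}\Int^2$, for all $t$ such that machine $e$ runs for at least $t$ steps.
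Both $\below$ and $\ll$ are decidable on this basis.

Consider the map on $D$ that acts as $f_i$ on the summands $e<i$ and is $\bot$
on the others. These maps are uniformly computable and increase to the identity.
Put $\delta=2^{-i-2}$. Membership in $Y_e$ is decidable for points of
$\delta\Int^2$, and every $x\in Y_e$ is within $\delta$ of some
$x'\in Y_e\cap\delta\Int^2$. If $r'$ is a multiple of $\delta$ in
$[r+\delta,r+2\delta]$, then $(x,r+2^{-i})\below(x',r')\below(x,r)$. So the
$i$th map is separated by $\bot$ together with the discs $(x',r')$ in the
summands $e<i$ that have $x'\in Y_e\cap\delta\Int^2$, have $r'$ a positive
multiple of $\delta$, and satisfy $|x'|,r'\le i+1$. Hence $D$ is an effective
FS-domain.

Take $j$ from Lemma~\ref{lem:grid}. The same recipe gives a finite set $M$
separating $f_{j+1}$ on $\Disc(\Rea^2)$, with centres in $2^{-j-3}\Int^2$. The
identity passes the test $\sigma=\{(m,f_{j+1}(m))\mid m\in M\}$. Every map $g$
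that passes $\sigma$ is above $f_j$, because $f_{j+1}(d)\below m\below d$
implies
\[
f_j(d)\below f_{j+1}(f_{j+1}(d))\below f_{j+1}(m)\below g(m)\below g(d).
\]
Fix a machine $e_0$ that never halts. For each machine $e$ that runs for at
least $j+3$ steps, let $\sigma_e$ be the copy of $\sigma$ with first components
in summand $e_0$ and second components in summand $e$. If $e$ never halts, then
$\sigma_e$ is passed by the map that copies summand $e_0$ onto summand $e$ and
is $\bot$ elsewhere. If $e$ halts, then no map passes $\sigma_e$, because
restricting it to summand $e_0$ and projecting onto summand $e$ would contradict
Lemma~\ref{lem:grid}.

If $(h_n)$ is a basis of $D^D$, then a test is passed by some map exactly when
it is passed by some $h_n$. So (E1) would make the set of non-halting machines
c.e.
\end{proof}

\subsection{A semidecidable order}

In Lemma~\ref{lem:dichotomy} we found an upper bound that was certainly not
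above $M(\alpha,\pi)$. Without sharpness, a new upper bound may later turn out
to equal an old one. A priority argument turns this into a counterexample.

\begin{theorem}\label{thm:nonsharp}
There is a bounded complete algebraic domain $D$ such that $D$ and $D^D$ have
presentations by compact elements, the second being an effective exponential,
while $D$ with this presentation is not an effective FS-domain. In particular,
normal supersets cannot be computed in it.
\end{theorem}
\begin{proof}
In the following construction a number may be \emph{split}, and a split number
may later be \emph{merged}. Requirement $e$ starts inactive, with witness
$\langle e,0\rangle$. Here the pairing function satisfies
$\langle e,t\rangle\ge t$. At stage $t\ge1$, look for the least inactive
requirement $e<t$ whose witness $i$ satisfies $i<t$ and has entered $W_e$ within
$t$ steps. If there is one, then split $i$ and make $e$ active. In that case,
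for every $e'>e$, merge the witness of $e'$ if $e'$ is active, make $e'$
inactive, and give it the new witness $\langle e',t\rangle$.

Let $S$ be the set of numbers that are split and never merged. By induction,
each requirement $e$ changes its witness finitely often, and its final witness
is in $S$ if and only if it is in $W_e$. So the complement of $S$ is not c.e.
Moreover:
\begin{equation}\label{eq:quiet}\tag{$*$}
\text{if $i\in S$ is split at stage $t$, then no $j<t$ is split at a later stage.}
\end{equation}
Indeed, let $i$ be the witness of $e$. No smaller requirement acts after stage
$t$, since $i$ is never merged. So $e$ stays active, and all larger requirements
have witnesses at least $t$ from then on.

The domain $D$ consists of $\bot$ and one piece for each $i\in\mathbb N$, with
different pieces unrelated. Piece $i$ has two incomparable elements $a_i,b_i$
below an element $c_i$. If $i\in S$, then it has one further element, strictly
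above $a_i,b_i$ and strictly below $c_i$. All elements are compact. We present
$D$ by the names $\bot,a_i,b_i,c_i$ and, once $i$ has been split, a name $w_i$
for $a_i\sqcup b_i$. The order on names is c.e., because $c_i\below w_i$ holds
exactly when $i$ is merged.

Suppose that $(f_n,M_n)$ is an effective FS-structure. Given $i$, find $n$ such
that $f_n$ fixes $a_i$ and $b_i$. Then $f_n$ fixes $a_i\sqcup b_i$, so $M_n$
lists a name for it. Hence $i\notin S$ if and only if $M_n$ does not list $w_i$
or $i$ is merged. This is a c.e.\ condition, which is a contradiction.
Computable normal supersets would give an effective FS-structure through the
maps $p_N$.

It remains to present $D^D$. Let $K_s$ consist of $\bot$ and the names in the
pieces $i<s$ that are available at the end of stage $s$. We give it the
\emph{formal} order, in which $w_i$ is strictly below $c_i$ regardless of
merging. For every formally monotone $\varphi\colon K_s\to K_s$, put
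\[
\hat\varphi(x)=\bigsqcup\{\varphi(k)\mid k\in K_s,\ k\below x\}.
\]
This set is bounded by $\varphi(c_i)$ if $x$ is in a piece $i<s$, and it is
$\{\varphi(\bot)\}$ otherwise. So $\hat\varphi$ is a map, and
\begin{equation}\label{eq:finite}\tag{$**$}
\hat\varphi\below g\iff\varphi(k)\below g(k)\text{ for all }k\in K_s.
\end{equation}
In particular, $\hat\varphi$ is compact. Any map $g$ is the supremum of the
increasing maps $g_n$ that agree with $g$ on the pieces $i<n$ and equal
$g(\bot)$ elsewhere. Each $g_n$ is some $\hat\varphi$: take $s$ large and name
the values of $g_n$, using $w_j$ only if $j\in S$. So the maps $\hat\varphi$
form a basis.

We show that $d\below\hat\varphi(x)$ is c.e.\ for names $d$ and $x$. Suppose
first that $x$ is not a name $w_i$ with $i<s$ created after stage $s$. Then
$\{k\in K_s\mid k\below x\}$ has a formally greatest member. So
$d\below\hat\varphi(x)$ if and only if $d\below\varphi(k)$ for some $k\in K_s$
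with $k\below x$, which is c.e.

Now let $x=w_i$, where $i<s$ is split at a stage $t>s$. Compute the formal join
$u$ of $\varphi(a_i)$ and $\varphi(b_i)$ in $K_t$; it exists and is below
$\varphi(c_i)$. If $i$ is merged, then $\hat\varphi(x)=\varphi(c_i)$. Otherwise
$i\in S$, so by \eqref{eq:quiet} the formal join is the true join, and
$\hat\varphi(x)=u$. Hence $d\below\hat\varphi(x)$ if and only if either
$d\below u$, or $i$ is merged and $d\below\varphi(c_i)$. This is c.e.\ too.

We have proved (E1). By \eqref{eq:finite}, the order on the maps $\hat\varphi$
is c.e.\ and (E2) holds.
\end{proof}

\subsection{Evaluation without currying}

\begin{theorem}\label{thm:nocurry}
There is an effectively algebraic domain $D$ such that $D^D$ has an effectively
algebraic presentation satisfying \textup{(E1)}, while no presentation of $D$ is
effectively bifinite.
\end{theorem}
\begin{proof}
Let $D$ consist of $\bot$ and one piece for each $e\in\mathbb N$. Piece $e$ has
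two incomparable elements $a_e,b_e$ and $2e+3$ maximal elements above both, one
of which we call $c_e$. If machine $e$ halts, then one more such maximal element
is added. All elements are compact and the order is decidable. In an effectively
bifinite presentation we could count the minimal upper bounds of any pair, so
the set of these counts would be c.e. But it contains $2e+3$ exactly when
machine $e$ does not halt.

Let $K_s$ consist of $\bot$ and the pieces $e<s$, leaving out the extra element
if machine $e$ has not halted within $s$ steps. Let $\rho_s\colon D\to K_s$ be
the computable retraction that sends a left-out element of piece $e<s$ to $c_e$
and sends the pieces $e\ge s$ to $\bot$. Enumerate the maps $\varphi\circ\rho_s$
with $\varphi\colon K_s\to D$ monotone. These are exactly the maps $g$ that
equal $g(\bot)$ on all but finitely many pieces, and so they form a basis of
compact elements. Condition (E1) is clear. For $s\le t$ we have
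$\rho_s=\rho_s\circ\rho_t$, so $\varphi\circ\rho_s$ and $\psi\circ\rho_t$ can be
compared on the finite set $K_t$. Thus the order is decidable.
\end{proof}

\subsection{A constructive taboo}\label{sec:taboo}

We now reason in the setting of \citet{deJong2023}, with powersets but without
excluded middle or choice. Finite means Kuratowski finite, and an algebraic
domain is bifinite if every finite set of compact elements lies in a normal one.
The \emph{limited principle of omniscience} says that
$\exists n\,(\alpha(n)=1)$ is decidable for every binary sequence $\alpha$.

\begin{theorem}\label{thm:taboo}
Suppose that a domain $D$ is bifinite whenever both $D$ and $D^D$ have countable
bases of compact elements with decidable order. Then the limited principle of
omniscience holds. Likewise, in Theorems~\ref{thm:roofs} and~\ref{thm:Smyth} the
resulting algorithms cannot be computed from programs for the hypotheses.
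\end{theorem}
\begin{proof}
Let $P$ be the statement $\exists n\,(\alpha(n)=1)$. Let $K_0=\{\bot,a,b,c\}$,
with $a$ and $b$ incomparable and below $c$. Put $K=K_0\cup\{w\mid P\}$, with
$w$ strictly between $a,b$ and $c$. This is a countable poset with decidable
order. Let $D$ be its ideal completion, so that maps $D\to D$ correspond to
monotone functions $g\colon K\to D$.

Extend each monotone $\varphi\colon K_0\to K_0$ to $\hat\varphi\colon K\to K$ by
$\hat\varphi(w)=\varphi(a)\sqcup\varphi(b)$, using that $K$ is a finite lattice
when $w$ exists. Let $\mathcal B$ be the countable set consisting of these
functions and, if $P$ holds, all monotone functions $K\to K$. Each
$h\in\mathcal B$ comes with a finite set $F$, namely $K_0$ or $K$, such that
$h\below g$ if and only if $h(k)\in g(k)$ for all $k\in F$. So the members of
$\mathcal B$ are compact and their order is decidable.

To see that $\mathcal B$ is a basis, it now suffices to show that any test
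passed by $g$ is passed by a member of $\mathcal B$ below $g$. Let
$F\subseteq K$ be finite and contain the first components of the test. Working
upwards through $F$ and using directedness of ideals, we find a monotone
$\varphi\colon F\to K$ that passes the test and has $\varphi(k)\in g(k)$. If $w$
does not occur in the test, then take $F=K_0$; if $w$ is not a value of
$\varphi$ either, then $\hat\varphi$ is as required. In the remaining cases $P$
holds, and we take $F=K$.

By assumption there is a normal set $N$ containing $a$ and $b$. Since $N$ is
finite, we can decide whether it contains $w$. If it does, then $P$ holds. If it
does not, then $P$ is false, as otherwise $N\cap\down w$ would have no greatest
element.

For the last claim, let $P$ say that machine $e$ halts. The presentations of $D$
and $D^D$ are then effectively algebraic and satisfy (E1) and (E2), uniformly in
$e$. A roof for $(a,a,b,b)$, or a normal set containing $a$ and $b$, would
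decide whether machine $e$ halts.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that a sharply presented exponential $D^D$ determines enough of the
order of a sharply presented domain $D$ to compute roofs, finite Lawson covers
and finite separating sets. For algebraic domains this proves Smyth's conjecture
and identifies the largest class closed under effective exponentials. Sharpness
and effective currying are both needed, and the result is inherently
non-uniform.

Two questions remain open. For continuous domains, every sharply presented class
closed under effective exponentials consists of effective FS-domains, but by
Theorem~\ref{thm:discs} it cannot contain all the sharply presented ones. We do
not know whether there is a largest such class. Secondly, our exponentials are
full function spaces, as in the conjecture. The proof of Theorem~\ref{thm:FS}
uses the maps $r_x$ for non-computable $x$, and we do not know whether the
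theorem holds for exponentials that are only required to represent the
computable maps.

\begin{thebibliography}{99}

\bibitem[Abramsky and Jung(1994)]{AbramskyJung1994}
S.~Abramsky and A.~Jung. Domain theory. In \emph{Handbook of Logic in Computer
Science}, vol.~3, 1--168. Clarendon Press, 1994.

\bibitem[Chen et~al.(2026)]{ChenKouLyu2026}
Y.~Chen, H.~Kou and Z.~Lyu. FS-domains are not always RB-domains.
arXiv:2607.00568, 2026.

\bibitem[de~Jong(2023)]{deJong2023}
T.~de~Jong. Apartness, sharp elements, and the Scott topology of domains.
\emph{Mathematical Structures in Computer Science}, 2023.
doi:10.1017/S0960129523000282; arXiv:2106.05064.

\bibitem[Edalat and Heckmann(1998)]{EdalatHeckmann1998}
A.~Edalat and R.~Heckmann. A computational model for metric spaces.
\emph{Theoretical Computer Science} 193, 53--73, 1998.

\bibitem[Gierz et~al.(2003)]{GierzEtAl2003}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott.
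\emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.

\bibitem[Jung(1989)]{Jung1989}
A.~Jung. \emph{Cartesian Closed Categories of Domains}. CWI Tract 66, 1989.

\bibitem[Jung(1990)]{Jung1990}
A.~Jung. The classification of continuous domains. In \emph{Fifth Annual IEEE
Symposium on Logic in Computer Science}, 35--40, 1990.

\bibitem[Kanda(1979)]{Kanda1979}
A.~Kanda. \emph{Effective Solutions of Recursive Domain Equations}. PhD thesis,
University of Warwick, 1979.

\bibitem[Kawai(2017)]{Kawai2017}
T.~Kawai. Geometric theories of patch and Lawson topologies. arXiv:1709.06403,
2017.

\bibitem[Kreisel et~al.(1959)]{KLS1959}
G.~Kreisel, D.~Lacombe and J.~R. Shoenfield. Partial recursive functionals and
effective operations. In \emph{Constructivity in Mathematics}, 290--297.
North-Holland, 1959.

\bibitem[Plotkin(1976)]{Plotkin1976}
G.~D. Plotkin. A powerdomain construction. \emph{SIAM Journal on Computing} 5,
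452--487, 1976.

\bibitem[Shen et~al.(2026)]{ShenEtAl2026}
C.~Shen, W.~K. Ho, X.~Xi and D.~Zhao. Scott function spaces under one-sided FS
assumptions: counterexamples, positive results, and new directions.
arXiv:2607.25832, 2026.

\bibitem[Smyth(1977)]{Smyth1977}
M.~B. Smyth. Effectively given domains. \emph{Theoretical Computer Science} 5,
257--274, 1977.

\bibitem[Smyth(1983)]{Smyth1983}
M.~B. Smyth. The largest cartesian closed category of domains.
\emph{Theoretical Computer Science} 27, 109--119, 1983.

\bibitem[Spitters(2010)]{Spitters2010}
B.~Spitters. Locatedness and overt sublocales. \emph{Annals of Pure and Applied
Logic} 162, 36--54, 2010.

\bibitem[Spreen(1998)]{Spreen1998}
D.~Spreen. On effective topological spaces. \emph{Journal of Symbolic Logic} 63,
185--221, 1998.

\bibitem[Spreen(2005)]{Spreen2005}
D.~Spreen. The largest Cartesian closed category of domains, considered
constructively. \emph{Mathematical Structures in Computer Science} 15, 299--321,
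2005.

\bibitem[Tosun(2026)]{Tosun2026}
A.~Tosun. \emph{Constructive and Predicative Locale Theory in Univalent
Foundations}. arXiv:2603.01308, 2026.

\end{thebibliography}

\end{document}
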